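\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Sd}{{\mathbb S^{d-1}}}
\newcommand{\e}{\varepsilon}
\newcommand{\qc}{{\rm qc}}
\newcommand{\Wh}{W_{\rm hom}}
\newcommand{\Wb}{\overline W}

\title{Homogenization, averaging and relaxation\\ in the Bourgain--Brezis--Mironescu limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the $\Gamma$-limit of fractional energies with oscillating integrands when the fractional exponent tends to one and the scale of the oscillations tends to zero. The integrands have $p$-growth, $1<p<\infty$, and act on vector-valued functions. They may be nonconvex, discontinuous in space, and periodic or stationary ergodic. For periodic energies of power type, the limit density is known to be a convex combination of an averaged and a homogenized density. We prove that in general it is the quasiconvex envelope of this combination. In particular, without convexity the limit at the critical scaling is not determined by the limits in the two extreme regimes. The formula holds for all radially nonincreasing concentrating kernels that charge no single length scale. The proof shows that functions of bounded energy are almost affine at most scales, and reduces the lower bound to two well-chosen scales.

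\smallskip\noindent{\bf Keywords:} homogenization; Bourgain--Brezis--Mironescu formula; nonconvex nonlocal functionals; quasiconvexity; random media.

\smallskip\noindent{\bf MSC 2020:} 49J45, 35B27, 35R11, 74Q05
\end{abstract}

\section{Introduction}
This paper concerns nonlocal energies in which the range of the interactions shrinks to zero while the medium oscillates on a finer and finer scale. For energies of power type, the outcome is a mixture of homogenization and averaging. We determine the outcome for general integrands, where a third effect, relaxation, couples the other two.

By the work of Bourgain, Brezis and Mironescu \cite{BBM} and Ponce \cite{Po}, the $p$-th power of the $W^{s,p}$ Gagliardo seminorm, multiplied by $1-s$, $\Gamma$-converges as $s\to1$ to a multiple of $\int|\nabla u|^pdx$. Braides, Mannella and Schiavoni Piazza \cite{BMS} inserted a continuous positive coefficient $a$, periodic in both variables, and studied
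\[
(1-s)\iint_{\Omega\times\Omega}a\Big(\frac x\e,\frac y\e\Big)\frac{|u(x)-u(y)|^2}{|x-y|^{d+2s}}\,dx\,dy .
\]
They proved that, if $\e\to0$, $s\to1$ and $\e^{2(1-s)}\to\lambda$, the $\Gamma$-limit is
\begin{equation}\label{known}
\frac{\sigma_{d-1}}{2d}\int_\Omega\Big((1-\lambda)\,\overline a\,|\nabla u|^2+\lambda\langle A_{\rm hom}\nabla u,\nabla u\rangle\Big)dx .
\end{equation}
Here $\overline a$ is the mean of $a$, $A_{\rm hom}$ is the homogenized matrix of $a(x,x)$, and $\sigma_{d-1}$ is the measure of $\Sd$. Part of the regime $\lambda=1$ had been treated in \cite{BBD}, and \cite{BMPS} places \eqref{known} within a description of the quadratic case for all $s\in[0,1]$.

Fern\'andez Bonder and Salort \cite{FBS} obtained the corresponding convex combination for every $1<p<\infty$. Their energies are weighted Gagliardo seminorms of scalar functions. The weight oscillates in one of the two points, is measurable in that point, and may depend on the direction of the interaction. Both proofs depend on convexity: \cite{BMS} averages translates of a competitor, and \cite{FBS} argues by duality. In \cite{BMS} the convex combination is expected to persist for general periodic energies. We show that this is correct for convex integrands, and we find the formula that replaces it for nonconvex ones.

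\smallskip
Fix $d,m\ge1$, $1<p<\infty$ and $0<\alpha\le\beta$. We call a Borel function $f:\R^d\times\R^d\times\R^m\to[0,\infty)$ \emph{admissible} if, for all values of the variables,
\begin{equation}\label{adm}
\begin{gathered}
\alpha|z|^p-\beta\le f(x,y,z)\le\beta(1+|z|^p),\\
|f(x,y,z)-f(x,y,z')|\le\beta(1+|z|+|z'|)^{p-1}|z-z'|.
\end{gathered}
\end{equation}
Let $Q_r(x)=x+(-r/2,r/2)^d$, $Q_r=Q_r(0)$, $B_r=\{|h|<r\}$ and $\hat h=h/|h|$. The mean energy of a linear map $\xi\in\R^{m\times d}$, at the point $x$ and at the scale $r$, is
\begin{equation}\label{Wr}
W_r(x,\xi)=\fint_{Q_r(x)}\fint_{B_r}f(y,y+h,\xi\hat h)\,dh\,dy .
\end{equation}
The $\Gamma$-limit depends on $f$ only through the two limits
\begin{equation}\label{limits}
W_0(x,\xi)=\lim_{r\to0}W_r(x,\xi),\qquad \Wb(\xi)=\lim_{r\to\infty}W_r(x,\xi).
\end{equation}
The first is a weak trace on the diagonal. For continuous $f$ it equals $\fint_\Sd f(x,x,\xi\nu)\,d\nu$, and it also exists for composites with arbitrary measurable phases. The second always exists if $f$ is $1$-periodic in $x$ and in $y$, and then
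\begin{equation}\label{Wbar}
\Wb(\xi)=\fint_\Sd\iint_{Q_1\times Q_1}f(x,y,\xi\nu)\,dx\,dy\,d\nu
\end{equation}
(see Lemma \ref{l:media}). The homogenized density of $W_0$ is given by the formula of Braides and M\"uller \cite{Br,Mu},
\begin{equation}\label{Whom}
\Wh(\xi)=\lim_{R\to\infty}\inf\Big\{\fint_{Q_R}W_0(y,\xi+\nabla\varphi)\,dy:\ \varphi\in W^{1,p}_0(Q_R;\R^m)\Big\}.
\end{equation}
We write $\Phi^\qc$ for the quasiconvex envelope of $\Phi$. It is the convex envelope if $m=1$ or $d=1$.

\begin{theorem}[A nonconvex BBM homogenization theorem]\label{main}
Let $f$ be admissible and $1$-periodic in $x$ and in $y$. Assume that, for every $\xi$, the first limit in \eqref{limits} exists for almost every $x$. Let $\Omega\subset\R^d$ be a bounded open set with Lipschitz boundary, and let $s=s(\e)\to1^-$ with $\e^{p(1-s)}\to\lambda\in[0,1]$. Then the functionals
\begin{equation}\label{frac}
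(1-s)\iint_{\Omega\times\Omega}f\Big(\frac x\e,\frac y\e,\frac{u(y)-u(x)}{|y-x|}\Big)\frac{dx\,dy}{|y-x|^{d-p(1-s)}}
\end{equation}
$\Gamma$-converge in $L^p(\Omega;\R^m)$, as $\e\to0$, to
\[
\frac{\sigma_{d-1}}p\int_\Omega\big((1-\lambda)\Wb+\lambda\Wh\big)^\qc(\nabla u)\,dx
\]
if $u\in W^{1,p}(\Omega;\R^m)$, and to $+\infty$ otherwise.
\end{theorem}

From now on we set
\[
V_\lambda=(1-\lambda)\Wb+\lambda\Wh .
\]
The function $\Wh$ is quasiconvex. Hence the envelope can be omitted whenever $\Wb$ is quasiconvex, and in particular whenever $f$ is convex in $z$. The choice $f=a(x,y)|z|^2$ gives back \eqref{known}.

In general, the extreme regimes $\lambda=0$ and $\lambda=1$ give $\Wb^\qc$ and $\Wh$. Example \ref{ex:nonconvex} shows that $V_\lambda^\qc$ need not be a convex combination of these two densities, with any weights, and is not even determined by them. The reason can be seen from the recovery sequences. Oscillations of wavelength $\e$ are invisible to the long-range interactions, and they turn $W_0$ into $\Wh$. An oscillation that relaxes $\Wb$ must have a much larger wavelength. The short-range interactions see it as a change of the macroscopic gradient, so that $\Wb$ can only be relaxed together with $\Wh$.

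\smallskip
Neither periodicity nor the precise form of the kernel is needed. Consider nonnegative, radial and radially nonincreasing kernels $\rho_\e$ such that
\begin{gather}
\int_{\R^d}\rho_\e\,dh=1,\qquad \lim_{\e\to0}\int_{B_t}\rho_\e\,dh=1\ \text{ for all }t>0,\qquad \lim_{\e\to0}\int_{B_\e}\rho_\e\,dh=\lambda,\label{K1}\\
\kappa_\e:=\sup_{h\ne0}|h|^d\rho_\e(h)\longrightarrow0 .\label{K2}
\end{gather}
Condition \eqref{K2} says that the mass of $\rho_\e$ on dyadic annuli is uniformly small.

Let $(\tau_k)$ be a measurable, measure-preserving and ergodic action of $\Z^d$ or of $\R^d$ on a probability space $(X,\mathcal F,\mathbb P)$. A \emph{stationary integrand} is a jointly measurable function $f(\omega,x,y,z)$, admissible for every $\omega\in X$, such that
\[
f(\tau_k\omega,x,y,z)=f(\omega,x+k,y+k,z).
\]
When $X$ is a single point and the group is $\Z^d$, this is periodicity under simultaneous translations of $x$ and $y$.

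\begin{theorem}[General kernels and stationary media]\label{general}
Let $f$ be a stationary integrand. Assume that, for every $\xi$, both limits in \eqref{limits} exist for almost every $(\omega,x)$. Then $\Wb$ and $\Wh$ are deterministic functions of $\xi$ alone, and almost every $\omega$ has the following property.

Let $\Omega$ be a bounded open set with Lipschitz boundary, let $\rho_\e$ be as above, and let $f_\e(x,y,z)=f(\omega,x/\e,y/\e,z)$. Then
\[
F_\e(u)=\iint_{\Omega\times\Omega}\rho_\e(y-x)\,f_\e\Big(x,y,\frac{u(y)-u(x)}{|y-x|}\Big)dx\,dy
\]
$\Gamma$-converges in $L^p(\Omega;\R^m)$ to the functional equal to $\int_\Omega V_\lambda^\qc(\nabla u)\,dx$ on $W^{1,p}(\Omega;\R^m)$ and to $+\infty$ elsewhere. The same is true for any admissible integrands $f_\e$ such that, for all $T>0$,
\begin{equation}\label{pert}
\lim_{\e\to0}\iint_{\Omega\times\Omega}\rho_\e(y-x)\sup_{|z|\le T}\Big|f_\e(x,y,z)-f\Big(\omega,\frac x\e,\frac y\e,z\Big)\Big|\,dx\,dy=0 .
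\end{equation}
\end{theorem}

The assumption on $f$ holds for the stationary ergodic composites of Lemma \ref{l:media}, with no regularity of the phases and no mixing condition. Neither the existence of $W_0$ nor \eqref{K2} can simply be dropped (Example \ref{ex:sharp}). Sequences that are bounded in $L^p$ and have bounded energy are precompact, with limits in $W^{1,p}$, by \eqref{adm} and \cite[Theorem 4]{BBM}, \cite{Po2}.

The last assertion of the theorem allows us to recover the joint-limit theorem of \cite{FBS}. It also answers a question raised there: the uniform rate of convergence of the weight to its profile can be replaced by convergence in the mean (Corollary \ref{c:FBS}).

\smallskip
As in \cite{BMS}, we separate short and long ranges and discard the interactions at distance of order $\e$. As in \cite{FBS}, we compare a function with its mollifications. Convexity is replaced by Lemma \ref{l:affine}, which states that a function of bounded energy is almost affine at most of the scales charged by the kernel. This is a form of quantitative differentiation, a subject that goes back to Dorronsoro \cite{Do}. The use of uniform convexity for this purpose appears in \cite{BJLPS}, and the counting of bad scales by a telescoping sum in \cite{Ch}. At each good scale, the nonlocal energy is bounded below by a local one. We select one good scale below $\e$ and one above, and we estimate both local energies in terms of the \emph{same} gradient. Only then do we pass to the envelope. Lemma \ref{l:affine} requires $p>1$, and we do not treat linear growth.

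\subsection*{Comparison with other nonlocal functionals}
For convolution kernels, which have a single length scale and violate \eqref{K2}, the critical regime is described by a nonlocal cell problem \cite{AABPT,Bru}. Under \eqref{K2} no such problem arises, even without convexity.

This gives information also in the absence of oscillations. For nonconvex integrands, the upper and lower bounds given by the methods of \cite{Po,BMP} need not coincide. Mengesha and Scott \cite{MS} proved an integral representation of the limit for a class of nonconvex peridynamic energies, including fractional kernels, and determined the zero set of its density. If $f=f(z)$, then $W_0=\Wb$ and $\Wh=\Wb^\qc$. For the kernels considered here, Theorem \ref{general} therefore identifies that density as the quasiconvex envelope of $\xi\mapsto\fint_\Sd f(\xi\nu)\,d\nu$.

\subsection*{Plan of the paper}
Section \ref{s:prel} contains the decomposition of the kernels into scales, the affine approximation lemma, and the facts we need on local functionals and stationary media. It ends with the deduction of Theorem \ref{main} from Theorem \ref{general}. The lower bound for Theorem \ref{general} is proved in Section \ref{s:inf}, and the upper bound in Section \ref{s:sup}. Section \ref{s:ex} contains the examples and the application to the energies of \cite{FBS}.

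\section{Notation and preliminary results}\label{s:prel}
Functions take values in $\R^m$ unless the context indicates otherwise, and $\|\cdot\|_p$ is the norm of $L^p(\R^d)$. Constants $C$ may change from line to line and do not depend on $\e$. The symbol $o(1)$ refers to $\e\to0$, all other parameters being fixed. We set
\[
D_hU(x)=\frac{U(x+h)-U(x)}{|h|},\qquad \Delta_hU(x)=U(x+h)-2U(x)+U(x-h).
\]

\subsection{Decomposition of the kernels into scales}

\begin{lemma}\label{l:kernel}
There are probability measures $\mu_\e$ on $(0,\infty)$ such that
\begin{equation}\label{layer}
\int_{\R^d}\rho_\e(h)g(h)\,dh=\int_0^\infty\fint_{B_r}g(h)\,dh\,d\mu_\e(r)
\end{equation}
for every measurable $g\ge0$, and $\mu_\e((t/2,t])\le C\kappa_\e$ for all $t>0$. Moreover, for suitable $t_\e\to0$, the (possibly empty) intervals
\[
I_\e^-=(0,\e\kappa_\e],\qquad I_\e^+=(\e/\kappa_\e,t_\e]
\]
satisfy $\mu_\e(I_\e^-)\to\lambda$ and $\mu_\e(I_\e^+)\to1-\lambda$.
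\end{lemma}

\begin{proof}
Write $\rho_\e(h)=\varrho_\e(|h|)$ almost everywhere, with $\varrho_\e$ nonincreasing and right-continuous, and set $d\mu_\e(r)=-|B_r|\,d\varrho_\e(r)$. Then $\varrho_\e(t)=\int_{(t,\infty)}|B_r|^{-1}d\mu_\e(r)$, and Fubini's theorem gives \eqref{layer}. Taking $g=1$, we see that $\mu_\e$ is a probability measure. Taking for $g$ the characteristic function of $B_t$, we get
\[
0\le\int_{B_t}\rho_\e\,dh-\mu_\e((0,t])=|B_t|\varrho_\e(t)\le|B_1|\kappa_\e .
\]
Hence $\mu_\e((0,\e])\to\lambda$, and $\mu_\e((0,t_\e])\to1$ if $t_\e\to0$ slowly enough. Since $\rho_\e(h)\le\kappa_\e|h|^{-d}$, we also get
\[
\mu_\e((t,t'])\le C\kappa_\e\big(1+\log(t'/t)\big)\qquad\text{for }0<t<t'.
\]
This gives the bound on dyadic intervals. It also shows that $\mu_\e((\e\kappa_\e,\e/\kappa_\e])\to0$, and the last two claims follow.
\end{proof}

\subsection{Affine approximation at most scales}
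For $U\in L^p(\R^d)$ and $r>0$, we measure the deviation of $U$ from affine maps at scale $r$ by
\[
\Theta(U,r)=\frac1{r^p}\fint_{B_r}\|\Delta_hU\|_p^p\,dh .
\]

\begin{lemma}[Most scales are affine]\label{l:affine}
Let $U_\e\in L^p(\R^d)$ satisfy $\int\rho_\e(h)\|D_hU_\e\|_p^p\,dh\le C_0$. Then, for every $\gamma>0$,
\[
\lim_{\e\to0}\mu_\e\big(\{r:\Theta(U_\e,r)>\gamma\}\big)=0 .
\]
\end{lemma}

\begin{proof}
For every $\delta>0$ there is $C_\delta>0$ such that, for all $z,z'\in\R^m$,
\begin{equation}\label{unifconv}
|z-z'|^p\le\delta(|z|^p+|z'|^p)+C_\delta\Big(\frac{|z|^p+|z'|^p}2-\Big|\frac{z+z'}2\Big|^p\Big).
\end{equation}
Indeed, by homogeneity we may assume $|z|^p+|z'|^p=1$. The last bracket is nonnegative, and by strict convexity it has a positive minimum on the compact set where $|z-z'|^p\ge\delta$.

Write $U=U_\e$ and $N(r)=\fint_{B_r}\|D_hU\|_p^p\,dh$. For $z=D_hU(x)$ and $z'=D_hU(x-h)$ we have
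\[
z-z'=\frac{\Delta_hU(x)}{|h|},\qquad \frac{z+z'}2=D_{2h}U(x-h).
\]
We integrate in $x$ and average over $h\in B_r$. Convexity gives $N(2r)\le N(r)$, and \eqref{unifconv} gives
\begin{equation}\label{telescope}
\Theta(U,r)\le2\delta N(r)+C_\delta\big(N(r)-N(2r)\big)\qquad\text{if }N(r)<\infty .
\end{equation}

Fix $K>0$, and set
\[
Z=\{r:N(r)\le K,\ \Theta(U,r)>\gamma\},\qquad \gamma'=2^{-d-p-1}\gamma,\qquad \delta=\frac{\gamma'}{2K}.
\]
Let $t\in Z$ and $t_j=2^jt$ for $j\ge0$. The sequence $N(t_j)$ is nonincreasing and lies in $[0,K]$. For $r\in(t_j/2,t_j]$ we have $\Theta(U,r)\le2^{d+p}\Theta(U,t_j)$. If this interval meets $Z$, then $\Theta(U,t_j)>2\gamma'$, and \eqref{telescope} yields
\[
N(t_j)-N(t_{j+1})\ge\gamma'/C_\delta .
\]
This can happen for at most $KC_\delta/\gamma'$ indices $j$. By Lemma \ref{l:kernel}, $\mu_\e(Z\cap[t,\infty))\le C(K,\gamma)\kappa_\e$. Since $t\in Z$ is arbitrary, the same bound holds for $\mu_\e(Z)$.

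Finally, $\mu_\e(\{N>K\})\le C_0/K$ by \eqref{layer}. We conclude by letting $\e\to0$ and then $K\to\infty$.
\end{proof}

Fix an even function $\eta\in C_c^\infty(B_1)$ with $\eta\ge0$ and $\int\eta=1$, and set $U^r=U*(r^{-d}\eta(\cdot/r))$.

\begin{lemma}\label{l:moll}
For all $U\in L^p(\R^d)$, $r>0$, $y\in Q_r$ and $h\in B_r\setminus\{0\}$,
\begin{gather}
|\nabla U^r(x)|^p\le C\fint_{B_r}|D_{h'}U(x)|^p\,dh'\quad\text{for a.e. }x,\label{m1}\\
r^{-p}\|U-U^r\|_p^p+r^p\|\nabla^2U^r\|_p^p\le C\,\Theta(U,r),\label{m2}\\
\|D_hU(\cdot+y)-\nabla U^r\hat h\|_p\le C\frac r{|h|}\,\Theta(U,r)^{1/p}.\label{m3}
\end{gather}
\end{lemma}

\begin{proof}
Since $\nabla\eta$ has mean zero, $\partial_iU^r(x)=r^{-1}\int\partial_i\eta(\zeta)(U(x-r\zeta)-U(x))\,d\zeta$. Jensen's inequality gives \eqref{m1}. The functions $\eta$ and $\partial_{ij}\eta$ are even, and the latter has mean zero. Hence
\[
U^r-U=\frac12\int\eta(\zeta)\,\Delta_{r\zeta}U\,d\zeta,\qquad
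\partial_{ij}U^r=\frac1{2r^2}\int\partial_{ij}\eta(\zeta)\,\Delta_{r\zeta}U\,d\zeta,
\]
and \eqref{m2} follows in the same way. The left-hand side of \eqref{m3} is at most
\[
\frac2{|h|}\|U-U^r\|_p+(|y|+|h|)\|\nabla^2U^r\|_p,
\]
so that \eqref{m3} follows from \eqref{m2}.
\end{proof}

\subsection{Truncated local energies}
We use two classical results, in which $A$ is a bounded open set with Lipschitz boundary.

The first is the \emph{decomposition lemma} \cite[Lemma 1.2]{FMP}. If $(w_n)$ is bounded in $W^{1,p}(A)$, then along a subsequence there are $\tilde w_n\in W^{1,p}(A)$ such that $(|\nabla\tilde w_n|^p)$ is equi-integrable and
\[
|\{\tilde w_n\ne w_n\}\cup\{\nabla\tilde w_n\ne\nabla w_n\}|\to0 .
\]
If $w_n\to w$ in $L^p(A)$, then also $\tilde w_n\to w$ in $L^p(A)$, by the Poincar\'e inequality and Rellich's theorem.

The second is the \emph{relaxation theorem} \cite{AF}, \cite[Chapter 9]{Da}. Let $\Phi\ge0$ be continuous, with $c|\xi|^p-\beta\le\Phi(\xi)\le\beta(1+|\xi|^p)$ for some $c>0$. Then the $L^p$-lower semicontinuous envelope of $\int_A\Phi(\nabla u)\,dx$ on $W^{1,p}(A)$ is $\int_A\Phi^\qc(\nabla u)\,dx$.

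\begin{lemma}\label{l:trunc}
{\rm(i)} For all $S,\delta>0$ there is $L>0$ with the following property. Let $g$ be a Carath\'eodory function with $0\le g(y,\xi)\le\beta(1+|\xi|^p)$. If $\xi\in\R^{m\times d}$ and $w\in W^{1,p}(Q_1)$ satisfy
\[
|\xi|\le S,\qquad\int_{Q_1}|\nabla w|^p\,dy\le S,\qquad\int_{Q_1}|w(y)-\xi y|^p\,dy\le\frac1L,
\]
then
\[
\int_{Q_1\cap\{|\nabla w|\le L\}}g(y,\nabla w)\,dy\ge\inf_{\varphi\in W_0^{1,p}(Q_1)}\int_{Q_1}g(y,\xi+\nabla\varphi)\,dy-\delta .
\]
{\rm(ii)} Let $A$ and $\Phi$ be as above. If $(v_n)$ is bounded in $W^{1,p}(A)$ and $v_n\to u$ in $L^p(A)$, then
\[
\sup_{T>0}\limsup_{n\to\infty}\int_{A\cap\{|\nabla v_n|\le T\}}\Phi(\nabla v_n)\,dx\ge\int_A\Phi^\qc(\nabla u)\,dx .
\]
\end{lemma}

\begin{proof}
(i) Suppose that, for each $L=n\in\N$, the claim fails for some $g_n,\xi_n,w_n$. Apply the decomposition lemma to $\psi_n(y)=w_n(y)-\xi_ny$, obtaining $\tilde\psi_n\to0$ in $L^p(Q_1)$. Choose $\chi_n\in C_c^\infty(Q_1;[0,1])$ such that $|\{\chi_n\ne1\}\cap Q_1|\to0$ and $\|\nabla\chi_n\|_\infty\|\tilde\psi_n\|_{L^p(Q_1)}\to0$. Then $\varphi_n=\chi_n\tilde\psi_n$ belongs to $W^{1,p}_0(Q_1)$, and $(|\nabla\varphi_n|^p)$ is equi-integrable. Outside a set $Z_n$ with $|Z_n|\to0$, we have $\xi_n+\nabla\varphi_n=\nabla w_n$ and $|\nabla w_n|\le n$. Therefore
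\[
\int_{Q_1}g_n(y,\xi_n+\nabla\varphi_n)\,dy\le\int_{Q_1\cap\{|\nabla w_n|\le n\}}g_n(y,\nabla w_n)\,dy+\beta\int_{Z_n}(1+|\xi_n+\nabla\varphi_n|^p)\,dy .
\]
The last term tends to $0$, which is a contradiction.

(ii) Let $\tilde v_n$ be given by the decomposition lemma, and let $Z_{n,T}=\{\nabla\tilde v_n\ne\nabla v_n\}\cup\{|\nabla v_n|>T\}$. Along the subsequence we have $\limsup_n|Z_{n,T}|\le CT^{-p}$ and
\[
\int_{A\cap\{|\nabla v_n|\le T\}}\Phi(\nabla v_n)\,dx\ge\int_A\Phi(\nabla\tilde v_n)\,dx-\beta\int_{Z_{n,T}}(1+|\nabla\tilde v_n|^p)\,dx .
\]
The claim follows from the relaxation theorem and equi-integrability.
\end{proof}

\subsection{Averaging in stationary media}\label{s:erg}
Let $f$ be as in Theorem \ref{general}. We usually omit $\omega$ from the notation. A measurable function $g(\omega,x)$ is \emph{stationary} if $g(\tau_k\omega,x)=g(\omega,x+k)$. If $g$ is also bounded, the ergodic theorem (see e.g.\ \cite[Chapter 7]{JKO}, \cite{AK}) states that, almost surely,
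\begin{equation}\label{birk}
g(\omega,\cdot/\e)\overset*\rightharpoonup\langle g\rangle:=\mathbb E\int_{Q_1}g\,dx\qquad\text{in }L^\infty(\R^d).
\end{equation}

The functions $W_r$ are stationary, and continuous in $r$. We define $W_0$ at every point as $\limsup_{r\to0}W_r$. Since $|Q_r(x)\setminus Q_r(x')|/r^d\to0$ as $r\to\infty$, the function $\limsup_{r\to\infty}W_r(x,\xi)$ does not depend on $x$. It is therefore invariant under the action, and by ergodicity it is almost surely a constant $\Wb(\xi)$.

For $R\in\N$, fix a sequence $(\varphi_{R,j})_{j\ge1}$ in $C_c^\infty(Q_R)$ that is dense in $W^{1,p}_0(Q_R)$, with $\varphi_{R,1}=0$. Set
\[
M_{R,n}(x,\xi)=\min_{j\le n}\fint_{Q_R}W_0(x+y,\xi+\nabla\varphi_{R,j}(y))\,dy,\qquad M_R=\inf_nM_{R,n}.
\]
These functions are stationary, and $M_R$ is the infimum of the same integral over $W^{1,p}_0(Q_R)$. By the subadditive ergodic theorem \cite{AK}, applied as in \cite{DMM,MM}, for each $\xi$ we have almost surely
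\begin{equation}\label{subadd}
\lim_{R\to\infty}M_R(x,\xi)=\Wh(\xi)\qquad\text{for all }x\in\R^d,
\end{equation}
where $\Wh$ is deterministic and quasiconvex. To pass from $x=0$ to all $x$, one places $Q_R(x)$ between two cubes centred at the origin whose sides differ from $R$ by a bounded amount, and extends test functions by zero.

Each of the functions $\Phi=W_r,W_0,\Wb,M_{R,n},M_R,\Wh$ is nonnegative and satisfies
\begin{equation}\label{growth}
c|\xi|^p-\beta\le\Phi\le\beta(1+|\xi|^p),\qquad|\Phi(\xi)-\Phi(\xi')|\le C(1+|\xi|+|\xi'|)^{p-1}|\xi-\xi'|,
\end{equation}
with $c,C>0$ independent of $\omega,x,r,R,n$. For the first three functions this follows from \eqref{adm}. For $M_{R,n}$, the growth bounds follow from Jensen's inequality and from $\varphi_{R,1}=0$. Moreover, an optimal $\varphi$ for $\xi$ satisfies $\fint_{Q_R}|\xi+\nabla\varphi|^p\le C(1+|\xi|^p)$. Using it as a competitor for $\xi'$ and applying H\"older's inequality gives the last estimate in \eqref{growth}. The estimates then pass to the limits $M_R$ and $\Wh$.

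For a function $\Phi(x,\xi)$ and $T>0$ we write
\[
[\Phi]_{\e,T}=\int_{B_T}\sup_{|\xi|\le T}\Big|\Phi\Big(\frac x\e,\xi\Big)\Big|\,dx .
\]

\begin{lemma}[Convergence in the mean]\label{l:erg}
For almost every $\omega$, the following hold for all $T>0$:
\begin{align}
&\lim_{n\to\infty}\limsup_{\e\to0}\sup_{r<1/n}[W_r-W_0]_{\e,T}=0,\label{e1}\\
&\lim_{n\to\infty}\limsup_{\e\to0}\sup_{r>n}\,[W_r-\Wb]_{\e,T}=0,\label{e2}\\
&\lim_{n\to\infty}\limsup_{\e\to0}\sup_{R>n}\,[M_R-\Wh]_{\e,T}=0,\label{e3}\\
&\lim_{n\to\infty}\limsup_{\e\to0}\,[M_{R,n}-M_R]_{\e,T}=0\qquad\text{for all }R\in\N.\label{e4}
\end{align}
\end{lemma}

\begin{proof}
It suffices to consider $T\in\N$. Set
\[
g_n(\omega,x)=\sup_{r<1/n}\ \sup_{|\xi|\le T}|W_r(\omega,x,\xi)-W_0(\omega,x,\xi)| .
\]
The suprema can be taken over countable sets. Thus the $g_n$ are measurable, stationary and uniformly bounded. For almost every $(\omega,x)$ we have $W_r\to W_0$ at all rational $\xi$, and hence locally uniformly in $\xi$ by \eqref{growth}. It follows that $\langle g_n\rangle\to0$. By \eqref{birk}, almost surely the upper limit in \eqref{e1} is at most $|B_T|\langle g_n\rangle$ for all $n$. This proves \eqref{e1}. The same argument proves the other three claims, starting from the second limit in \eqref{limits}, from \eqref{subadd}, and from $M_{R,n}\downarrow M_R$, respectively.
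\end{proof}

We now check the assumptions of Theorem \ref{general} in two basic cases.

\begin{lemma}[Periodic media and composites]\label{l:media}
{\rm(i)} If $f$ is admissible and $1$-periodic in $x$ and in $y$, then the second limit in \eqref{limits} exists and is given by \eqref{Wbar}.

{\rm(ii)} Let $\theta(\omega,x)$ be stationary, with values in a compact metric space $Y$. Let $g\ge0$ be continuous on $Y\times Y\times\Sd\times\R^m$ and satisfy \eqref{adm} in its last variable. If
\[
f(\omega,x,y,z)=g\Big(\theta(\omega,x),\theta(\omega,y),\frac{y-x}{|y-x|},z\Big)\qquad\text{for }x\ne y,
\]
then both limits in \eqref{limits} exist almost everywhere, and
\[
W_0(x,\xi)=\fint_\Sd g(\theta(x),\theta(x),\nu,\xi\nu)\,d\nu,\qquad
\Wb(\xi)=\fint_\Sd\iint_{Y\times Y}g(q,q',\nu,\xi\nu)\,d\pi(q)\,d\pi(q')\,d\nu .
\]
Here $\pi$ is the probability measure defined by $\int_Y\phi\,d\pi=\langle\phi\circ\theta\rangle$.
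\end{lemma}

\begin{proof}
By a change of variables,
\[
W_r(x,\xi)=\frac1{|B_1|}\iint_{\{y\in Q_1,\ |y'-y|<1\}}f\Big(x+ry,x+ry',\xi\frac{y'-y}{|y'-y|}\Big)dy\,dy' .
\]

(i) Partition $\Sd$ into finitely many Borel sets of small diameter. On each of them, replace the direction $(y'-y)/|y'-y|$ by a fixed vector $\nu_i$ of that set. By \eqref{adm}, the error is small uniformly in $r$. As $r\to\infty$, the functions $f(x+ry,x+ry',\xi\nu_i)$ of $(y,y')$ converge weakly$^*$ in $L^\infty(\R^{2d})$ to their means. Refining the partition gives \eqref{Wbar}.

(ii) Fix $\xi$. By the Stone--Weierstrass theorem, it suffices to treat a product $g_1(q)g_2(q')g_3(\nu)$ of continuous functions in place of $g(q,q',\nu,\xi\nu)$. Consider $y\mapsto g_i(\theta(x+ry))$ for $i=1,2$. As $r\to0$, this function converges weakly$^*$ to the constant $g_i(\theta(x))$ whenever $x$ is a Lebesgue point of $g_i\circ\theta$. As $r\to\infty$, it converges weakly$^*$ to $\int_Yg_i\,d\pi$ almost surely, by \eqref{birk}. In both cases the tensor product of the two functions converges weakly$^*$ in $L^\infty(\R^{2d})$ to the product of the limits, and the claim follows.
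\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{general}]
Take $X$ to be a single point, acted on by $\Z^d$, and use Lemma \ref{l:media}(i). With $D=\operatorname{diam}\Omega$, let
\begin{equation}\label{frackernel}
\rho_\e(h)=\frac{p(1-s)}{\sigma_{d-1}D^{p(1-s)}}|h|^{p(1-s)-d}\quad\text{if }|h|<D,\qquad\rho_\e(h)=0\quad\text{otherwise}.
\end{equation}
This kernel is radially nonincreasing for $s$ close to $1$. We have $\int_{B_t}\rho_\e=(t/D)^{p(1-s)}$ for $t\le D$, and $\kappa_\e=p(1-s)/\sigma_{d-1}$. Thus \eqref{K1} and \eqref{K2} hold. The functional \eqref{frac} equals $\frac{\sigma_{d-1}}pD^{p(1-s)}F_\e$, and $D^{p(1-s)}\to1$.
\end{proof}

\section{Liminf inequality}\label{s:inf}
In this section and the next, we fix $\omega$ as in Lemma \ref{l:erg} and admissible integrands $f_\e$ satisfying \eqref{pert}.

Let $u_\e\to u$ in $L^p(\Omega)$ along a sequence $\e\to0$. We may assume that $F_\e(u_\e)\to\Lambda<\infty$. By \eqref{adm},
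\begin{equation}\label{bound}
\iint_{\Omega\times\Omega}\rho_\e(y-x)\frac{|u_\e(y)-u_\e(x)|^p}{|y-x|^p}\,dx\,dy\le C,
\end{equation}
so that $u\in W^{1,p}(\Omega)$ by \cite[Theorem 4]{BBM}, \cite{Po2}. We have to prove that $\Lambda\ge\int_\Omega V_\lambda^\qc(\nabla u)\,dx$.

Fix open sets $A\Subset A'\Subset A''\Subset\Omega$, with $A$ Lipschitz. Choose $\chi\in C_c^\infty(\Omega;[0,1])$ and $0<r_0<\operatorname{dist}(\operatorname{supp}\chi,\partial\Omega)$ such that $\chi=1$ on $A''+B_{r_0}$. Let $U_\e=\chi u_\e$ and $U=\chi u$, extended by zero to $\R^d$. If $|h|<r_0$, then $D_hU_\e(x)$ vanishes unless $x,x+h\in\Omega$, and in that case
\[
|D_hU_\e(x)|\le|D_hu_\e(x)|+\|\nabla\chi\|_\infty|u_\e(x)| .
\]
If $|h|\ge r_0$, then $\|D_hU_\e\|_p\le2\|U_\e\|_p/r_0$. By \eqref{bound}, Lemma \ref{l:affine} therefore applies to $U_\e$.

For $r\le r_0$, define the energy at scale $r$ by
\[
E_\e(r)=\int_{A''}\fint_{B_r}f_\e\big(x,x+h,D_hU_\e(x)\big)\,dh\,dx .
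\]
By \eqref{layer},
\begin{equation}\label{slices}
F_\e(u_\e)\ge\int_{(0,r_0]}E_\e(r)\,d\mu_\e(r).
\end{equation}
Choose $T_\e\to\infty$ so slowly that \eqref{pert} holds with $T=T_\e$. Then the quantity
\[
P_\e(r)=\int_{A''}\fint_{B_r}\sup_{|z|\le T_\e}\Big|f_\e(x,x+h,z)-f\Big(\frac x\e,\frac{x+h}\e,z\Big)\Big|\,dh\,dx
\]
satisfies $\int_{(0,r_0]}P_\e\,d\mu_\e\to0$. We call a sequence of scales $r=r(\e)\to0$ \emph{good} if $E_\e(r)$ is bounded and $\Theta(U_\e,r)+P_\e(r)\to0$.

\begin{lemma}[Choice of two scales]\label{l:two}
If $\lambda>0$, there is a good sequence $r_-$ with $r_-/\e\to0$. If $\lambda<1$, there is a good sequence $r_+$ with $r_+/\e\to\infty$. They can be chosen so that
\begin{equation}\label{twoscales}
\Lambda\ge\limsup_{\e\to0}\big(\lambda E_\e(r_-)+(1-\lambda)E_\e(r_+)\big),
\end{equation}
where a term with zero weight is omitted.
\end{lemma}

\begin{proof}
For small $\e$, the intervals $I_\e^\pm$ are disjoint and contained in $(0,r_0]$. By Lemma \ref{l:affine}, Chebyshev's inequality for $P_\e$, and a diagonal argument, there are $\gamma_\e\to0$ such that the sets
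\[
J_\e^\pm=\{r\in I_\e^\pm:\Theta(U_\e,r)+P_\e(r)\le\gamma_\e\}
\]
satisfy $\mu_\e(J_\e^-)\to\lambda$ and $\mu_\e(J_\e^+)\to1-\lambda$. Whenever the limit is positive, choose $r_\pm\in J_\e^\pm$ with
\[
\mu_\e(J_\e^\pm)E_\e(r_\pm)\le\int_{J_\e^\pm}E_\e\,d\mu_\e .
\]
Both the boundedness of $E_\e(r_\pm)$ and \eqref{twoscales} follow from \eqref{slices}.
\end{proof}

\begin{lemma}[Localization at a good scale]\label{l:one}
Let $r$ be a good sequence, and let $v_\e=U_\e^r$. Then $(v_\e)$ is bounded in $W^{1,p}(A')$ and converges to $u$ in $L^p(A')$. Moreover, for every $T>0$,
\[
E_\e(r)\ge\int_{A'\cap\{|\nabla v_\e|\le T\}}W_{r/\e}\Big(\frac x\e,\nabla v_\e\Big)dx-o(1).
\]
\end{lemma}

\begin{proof}
The first two claims follow from \eqref{m1}, \eqref{adm} and \eqref{m2}. For small $\e$ we have $A'+Q_r\subset A''$, and hence
\[
E_\e(r)\ge\int_{A'\cap\{|\nabla v_\e|\le T\}}\fint_{Q_r}\fint_{B_r}f_\e\big(x+y,x+y+h,D_hU_\e(x+y)\big)\,dh\,dy\,dx .
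\]
Since $f_\e$ is nonnegative and satisfies \eqref{adm},
\[
f_\e(\cdot,\cdot,z)\ge f_\e(\cdot,\cdot,z')-C_T\min\{1,|z-z'|\}\qquad\text{for all }z\in\R^m\text{ and }|z'|\le T .
\]
We use this inequality to replace $D_hU_\e(x+y)$ by $\nabla v_\e(x)\hat h$. By \eqref{m3} and H\"older's inequality in $x$, the loss is at most
\[
C\fint_{B_1}\min\Big\{1,\frac{\Theta(U_\e,r)^{1/p}}{|h|}\Big\}dh=o(1).
\]
Next we replace $f_\e$ by $f(\cdot/\e,\cdot/\e,\cdot)$. As soon as $T_\e\ge T$, the loss is at most $P_\e(r)$. It remains to observe that
\begin{equation}\label{rescaled}
\fint_{Q_r}\fint_{B_r}f\Big(\frac{x+y}\e,\frac{x+y+h}\e,\xi\hat h\Big)dh\,dy=W_{r/\e}\Big(\frac x\e,\xi\Big)
\end{equation}
for all $x$ and $\xi$.
\end{proof}

Applying lower semicontinuity at the two scales separately would only give the density $(1-\lambda)\Wb^\qc+\lambda\Wh$, which may be too small. We therefore estimate the short-range energy in terms of the mollification at the long scale.

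\begin{proposition}[Coupling of the two scales]\label{p:couple}
Let $\lambda>0$, and let $r=r(\e)\to0$ satisfy $r/\e\to\infty$ and $\Theta(U_\e,r)\to0$. Set $v_\e=U_\e^r$. Then, for every $T>0$,
\[
E_\e(r_-)\ge\int_{A\cap\{|\nabla v_\e|\le T\}}\Wh(\nabla v_\e)\,dx-o(1).
\]
\end{proposition}

\begin{proof}
Let $w_\e=U_\e^{r_-}$. By Lemma \ref{l:one} and \eqref{e1}, for every fixed $L>0$,
\begin{equation}\label{short}
E_\e(r_-)\ge\int_{A'\cap\{|\nabla w_\e|\le L\}}W_0\Big(\frac y\e,\nabla w_\e(y)\Big)dy-o(1).
\end{equation}
Set $R=\lfloor r/\e\rfloor$ and $\ell=R\e$. Then $R\to\infty$, and $r_-\le r/2\le\ell\le r$ for small $\e$. For $x\in A$, consider the blow-up
\[
w_{\e,x}(y)=\frac{w_\e(x+\ell y)-v_\e(x)}\ell,\qquad y\in Q_1 .
\]
We add and subtract $v_\e(x+\ell y)$ in the numerator. Taylor's formula and \eqref{m2}, used at both scales, give
\begin{align}
\int_A\int_{Q_1}|w_{\e,x}(y)-\nabla v_\e(x)y|^p\,dy\,dx&\le C\ell^{-p}\|w_\e-v_\e\|_p^p+C\ell^p\|\nabla^2v_\e\|_p^p\notag\\
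&\le C\big(\Theta(U_\e,r_-)+\Theta(U_\e,r)\big)=o(1).\label{close}
\end{align}
Since $A+Q_\ell\subset A'$ for small $\e$, we also have
\begin{equation}\label{gradbd}
\int_A\int_{Q_1}|\nabla w_{\e,x}|^p\,dy\,dx\le\int_{A'}|\nabla w_\e|^p\,dy\le C .
\end{equation}

Fix $S\ge T$ and $\delta>0$, and let $L$ be given by Lemma \ref{l:trunc}(i). Let $G_\e$ be the set of points $x\in A$ such that
\[
|\nabla v_\e(x)|\le T,\qquad\int_{Q_1}|\nabla w_{\e,x}|^p\,dy\le S,\qquad\int_{Q_1}|w_{\e,x}(y)-\nabla v_\e(x)y|^p\,dy\le\frac1L .
\]
By \eqref{close}, \eqref{gradbd} and Chebyshev's inequality,
\begin{equation}\label{badset}
\big|(A\cap\{|\nabla v_\e|\le T\})\setminus G_\e\big|\le\frac CS+o(1),
\end{equation}
with $C$ independent of $S$ and $\delta$.

For $x\in G_\e$, apply Lemma \ref{l:trunc}(i) to $w_{\e,x}$, with $\xi=\nabla v_\e(x)$ and $g(y,\cdot)=W_0(x/\e+Ry,\cdot)$. After rescaling, the conclusion reads
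\[
\frac1{\ell^d}\int_{Q_\ell(x)\cap\{|\nabla w_\e|\le L\}}W_0\Big(\frac y\e,\nabla w_\e(y)\Big)dy\ge M_R\Big(\frac x\e,\nabla v_\e(x)\Big)-\delta .
\]
We integrate over $x\in G_\e$. By Fubini's theorem, the integral of the left-hand side is at most the integral in \eqref{short}. On the right-hand side, \eqref{e3} allows us to replace $M_R$ by $\Wh$ with an error $o(1)$. Using \eqref{badset} and \eqref{growth}, we obtain
\[
\liminf_{\e\to0}\Big(E_\e(r_-)-\int_{A\cap\{|\nabla v_\e|\le T\}}\Wh(\nabla v_\e)\,dx\Big)\ge-\delta|A|-\frac{C\beta(1+T^p)}S .
\]
The claim follows by letting $S\to\infty$ and $\delta\to0$.
\end{proof}

We can now conclude. We claim that there is a sequence $(v_\e)$, bounded in $W^{1,p}(A)$ and converging to $u$ in $L^p(A)$, such that
\begin{equation}\label{same}
\Lambda\ge\limsup_{\e\to0}\int_{A\cap\{|\nabla v_\e|\le T\}}V_\lambda(\nabla v_\e)\,dx\qquad\text{for all }T>0 .
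\end{equation}

If $\lambda<1$, take $v_\e=U_\e^{r_+}$. Lemma \ref{l:one} and \eqref{e2} give
\[
E_\e(r_+)\ge\int_{A\cap\{|\nabla v_\e|\le T\}}\Wb(\nabla v_\e)\,dx-o(1).
\]
We insert this in \eqref{twoscales}, together with Proposition \ref{p:couple} for $r=r_+$ when $\lambda>0$. This gives \eqref{same}.

If $\lambda=1$, take $r=(\e+\|U_\e-U\|_p)^{1/2}$ and $v_\e=U_\e^r$. Then $r\to0$, $r/\e\to\infty$ and $\|U_\e-U\|_p/r\to0$. Since $U\in W^{1,p}(\R^d)$, we have $v_\e\to U$ in $W^{1,p}(\R^d)$ and
\[
\Theta(U_\e,r)\le C\sup_{|h|\le r}\|\nabla U(\cdot+h)-\nabla U\|_p^p+Cr^{-p}\|U_\e-U\|_p^p\to0 .
\]
Hence \eqref{same} follows from \eqref{twoscales} and Proposition \ref{p:couple}.

By \eqref{same} and Lemma \ref{l:trunc}(ii), $\Lambda\ge\int_AV_\lambda^\qc(\nabla u)\,dx$. Letting $A$ increase to $\Omega$ proves the liminf inequality.

\section{Limsup inequality}\label{s:sup}
Let $F''$ be the upper $\Gamma$-limit of $F_\e$ along an arbitrary sequence $\e\to0$. It is enough to prove that
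\begin{equation}\label{upper}
F''(u)\le\int_\Omega V_\lambda(\nabla u)\,dx\qquad\text{for all }u\in C_c^\infty(\R^d;\R^m).
\end{equation}
Indeed, $F''$ is lower semicontinuous in $L^p(\Omega)$, and the right-hand side is continuous in $W^{1,p}(\Omega)$ by \eqref{growth}. Thus \eqref{upper} extends to $W^{1,p}(\Omega)$ by density. Taking lower semicontinuous envelopes then replaces $V_\lambda$ by $V_\lambda^\qc$.

Fix $u$ as in \eqref{upper}, bounded open sets $\Omega\Subset A\Subset A'$, and $R,n\in\N$. Constants may now depend on these choices. Let $\ell=R\e$, and consider the lattices $x_k=b+\ell k$, $k\in\Z^d$, with $b\in Q_\ell$. We choose $b$ so that
\begin{equation}\label{shift}
\ell^d\sum_{x_k\in A'}M_{R,n}\Big(\frac{x_k}\e,\nabla u(x_k)\Big)\le\int_{A'}M_{R,n}\Big(\frac x\e,\nabla u(x)\Big)dx .
\end{equation}
This is possible because the right-hand side is the mean over $b$ of the left-hand side.

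For each $k$, let $\varphi^k\in\{\varphi_{R,1},\dots,\varphi_{R,n}\}$ attain the minimum that defines $M_{R,n}(x_k/\e,\nabla u(x_k))$. Set
\[
u_\e(x)=u(x)+\e\,\varphi^k\Big(\frac{x-x_k}\e\Big)\qquad\text{for }x\in\overline{Q_\ell(x_k)} .
\]
The functions $\varphi^k$ belong to a fixed finite subset of $C_c^\infty(Q_R)$. Hence $u_\e$ is smooth on $\R^d$, and
\begin{equation}\label{reg}
\|u_\e-u\|_\infty\le C\e,\qquad\|\nabla u_\e\|_\infty\le C,\qquad\|\nabla^2u_\e\|_\infty\le C/\e .
\end{equation}
In particular, $u_\e\to u$ in $L^p(\Omega)$. On $Q_\ell(x_k)$ we have $|\nabla u-\nabla u(x_k)|\le C\e$, and for small $\e$ the cubes that meet $A$ have their centres in $A'$. By \eqref{growth} and \eqref{shift},
\begin{equation}\label{localrec}
\int_AW_0\Big(\frac x\e,\nabla u_\e\Big)dx\le\int_{A'}M_{R,n}\Big(\frac x\e,\nabla u\Big)dx+C\e .
\end{equation}

The difference quotients of $u_\e$ are uniformly bounded. By \eqref{pert} and \eqref{layer}, we thus have
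\[
F_\e(u_\e)\le\int_0^\infty H_\e(r)\,d\mu_\e(r)+o(1),\qquad H_\e(r)=\int_\Omega\fint_{B_r}f\Big(\frac x\e,\frac{x+h}\e,D_hu_\e(x)\Big)dh\,dx .
\]
Since $H_\e\le C$, the scales outside $I_\e^-\cup I_\e^+$ contribute $o(1)$, by Lemma \ref{l:kernel}. For $r\in I_\e^-\cup I_\e^+$ and small $\e$ we have $\Omega+Q_r\subset A$, and therefore
\begin{equation}\label{spread}
H_\e(r)\le\int_A\fint_{Q_r}\fint_{B_r}f\Big(\frac{x+y}\e,\frac{x+y+h}\e,D_hu_\e(x+y)\Big)dh\,dy\,dx .
\end{equation}

Let first $r\in I_\e^-$. For $y\in Q_r$ and $h\in B_r$, \eqref{reg} gives
\[
|D_hu_\e(x+y)-\nabla u_\e(x)\hat h|\le Cr/\e\le C\kappa_\e .
\]
By \eqref{spread}, \eqref{adm}, \eqref{rescaled} and \eqref{e1}, uniformly in $r\in I_\e^-$,
\begin{equation}\label{upshort}
H_\e(r)\le\int_AW_{r/\e}\Big(\frac x\e,\nabla u_\e\Big)dx+C\kappa_\e\le\int_AW_0\Big(\frac x\e,\nabla u_\e\Big)dx+o(1).
\end{equation}

Let now $r\in I_\e^+$. In this case \eqref{reg} gives
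\[
|D_hu_\e(x+y)-\nabla u(x)\hat h|\le Cr+C\min\{1,\e/|h|\}.
\]
The mean of the right-hand side over $h\in B_r$ is at most $Ct_\e+C\fint_{B_1}\min\{1,\kappa_\e/|h|\}\,dh$, which tends to $0$. Using \eqref{e2} in place of \eqref{e1}, we get, uniformly in $r\in I_\e^+$,
\begin{equation}\label{uplong}
H_\e(r)\le\int_AW_{r/\e}\Big(\frac x\e,\nabla u\Big)dx+o(1)\le\int_A\Wb(\nabla u)\,dx+o(1).
\end{equation}

Combining \eqref{localrec}, \eqref{upshort} and \eqref{uplong} with Lemma \ref{l:kernel}, we arrive at
\[
F''(u)\le(1-\lambda)\int_{A'}\Wb(\nabla u)\,dx+\lambda\limsup_{\e\to0}\int_{A'}M_{R,n}\Big(\frac x\e,\nabla u\Big)dx .
\]
We let $n\to\infty$ using \eqref{e4}, and then $R\to\infty$ using \eqref{e3}. This gives $F''(u)\le\int_{A'}V_\lambda(\nabla u)\,dx$. Since $|\partial\Omega|=0$, letting $A'$ decrease to $\overline\Omega$ proves \eqref{upper}. The proof of Theorem \ref{general} is complete.\qed

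\section{Examples and an application}\label{s:ex}
In the two examples we take $d=m=1$, $p=2$ and $\Omega=(0,1)$, so that $\sigma_{d-1}/p=1$.

\begin{example}[Failure of the convex combination]\label{ex:nonconvex}
Let $b(t)=1-\cos2\pi t$ and
\[
f(x,y,z)=\big(|z|-b(x-y)\big)^2 .
\]
This integrand is admissible, continuous and periodic in both variables. Since $b(0)=0$, we have $W_0=\Wh=\xi^2$, while \eqref{Wbar} gives $\Wb=(|\xi|-1)^2+\frac12$. Therefore
\begin{align*}
V_\lambda(\xi)&=\big(|\xi|-(1-\lambda)\big)^2+(1-\lambda)\big(\lambda+\tfrac12\big),\\
V_\lambda^\qc(\xi)&=\big(|\xi|-(1-\lambda)\big)_+^2+(1-\lambda)\big(\lambda+\tfrac12\big).
\end{align*}
Let $0<\lambda<1$. The set of minimizers of $V_\lambda^\qc$ is $[-(1-\lambda),1-\lambda]$. That of $(1-t)V_0^\qc+tV_1^\qc$ is $[-1,1]$ for $t=0$, and $\{0\}$ for $0<t\le1$. Hence the critical limit is not a convex combination of the two extreme limits.

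Now let $\tilde f=f-b(x-y)(1-|z|)_+^2$. Both $f+2$ and $\tilde f+2$ are admissible, and they agree on the diagonal. The averaged density of $\tilde f+2$ is the convex function $(|\xi|-1)_+^2+\frac52=\Wb^\qc+2$. Thus $f+2$ and $\tilde f+2$ have the same $\Gamma$-limits for $\lambda=0$ and for $\lambda=1$. For $0<\lambda<1$ the limit for $\tilde f+2$ is the convex combination of these two, and so it differs from the limit for $f+2$.
\end{example}

\begin{example}[Role of the assumptions]\label{ex:sharp}
Let $f=b(x-y)z^2$, with $b$ even, $1$-periodic and $1\le b\le3$. Then $F_\e$ is a Bourgain--Brezis--Mironescu functional with the even kernel $b(h/\e)\rho_\e(h)$. Let $c_\e$ be the mass of this kernel. By \cite{Po}, along any sequence for which $c_\e\to c$, the $\Gamma$-limit is $c\int_0^1|u'|^2dx$.

(a) Let $b(t)=2+\sin\log\log(1/t)$ for $0<t\le1/2$. Take the kernel \eqref{frackernel} with $1-s=\e$, so that $\lambda=1$. The region $|h|>\e/2$ contributes $o(1)$ to $c_\e$. In the remaining region, the substitution $|h|=\e e^{-t/(2\e)}$ gives
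\[
c_\e=2+\int_0^\infty e^{-t}\sin\log\frac t{2\e}\,dt+o(1)=2+\operatorname{Im}\big((2\e)^{-i}\,\Gamma(1+i)\big)+o(1),
\]
where $\Gamma(1+i)\ne0$ is a value of Euler's function. Thus $c_\e$ does not converge, and there is no $\Gamma$-limit. Theorem \ref{main} is therefore false for arbitrary measurable coefficients, even in the quadratic case.

(b) Let $b(t)=2+\cos2\pi t$, and let $\rho_\e=1/(2\e)$ on $(-\e,\e)$ and $\rho_\e=0$ elsewhere. All the assumptions of Theorem \ref{general} hold, with $\lambda=1$, except \eqref{K2}. The limit density is $2\xi^2$, whereas $\Wh=3\xi^2$.
\end{example}

We finally turn to the energies of \cite{FBS}. Let $w(y,h)$ and $a(y,\nu)$ be Borel functions on $\R^d\times\R^d$ and $\R^d\times\Sd$, respectively. Assume that they are $1$-periodic in $y$ and lie between two positive constants. For scalar $u\in L^p(\R^d)$, set
\[
\mathcal E_\e(u)=(1-s)\iint_{\R^d\times\R^d}w\Big(\frac x\e,h\Big)\frac{|u(x)-u(x-h)|^p}{|h|^{d+sp}}\,dx\,dh .
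\]
The joint limit is computed in \cite{FBS} when $|w(y,t\nu)-a(y,\nu)|\le Ct$ uniformly in $y$ and $\nu$. It is left open there whether the following integrated condition, called $(K)$ in that paper, is sufficient:
\begin{equation}\label{condK}
\lim_{r\to0}\ \operatorname*{ess\,sup}_{0<t<r}\int_{Q_1}\fint_\Sd|w(y,t\nu)-a(y,\nu)|\,d\nu\,dy=0 .
\end{equation}

\begin{corollary}\label{c:FBS}
Assume \eqref{condK}, and let $s\to1^-$ with $\e^{p(1-s)}\to\lambda$. Define $V_\lambda$ from
\[
W_0(y,\xi)=\fint_\Sd a(y,\nu)|\xi\cdot\nu|^p\,d\nu,\qquad\Wb(\xi)=\int_{Q_1}W_0(y,\xi)\,dy .
\]
Then $\mathcal E_\e$ $\Gamma$-converges in $L^p(\R^d)$ to the functional equal to $\frac{\sigma_{d-1}}p\int_{\R^d}V_\lambda(\nabla u)\,dx$ on $W^{1,p}(\R^d)$ and to $+\infty$ elsewhere.
\end{corollary}

\begin{proof}
Let $f(x,y,z)=a\big(x,\frac{x-y}{|x-y|}\big)|z|^p$ and $f_\e(x,y,z)=w(x/\e,x-y)|z|^p$. The integrand $f$ is invariant under simultaneous integer translations, and $W_r(x,\xi)=\fint_{Q_r(x)}W_0(y,\xi)\,dy$. Hence the limits \eqref{limits} exist and have the stated values. The function $V_\lambda$ is convex and comparable to $|\xi|^p$.

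Let $\Omega$ be a ball, and let $\rho_\e$ be given by \eqref{frackernel}. By periodicity, the integral in \eqref{pert} is at most
\[
CT^p\int_{\R^d}\rho_\e(h)\int_{Q_1}|w(y,h)-a(y,\hat h)|\,dy\,dh,
\]
which tends to $0$ by \eqref{condK} and \eqref{K1}. By Theorem \ref{general}, the part of $\mathcal E_\e$ with both points in $\Omega$ $\Gamma$-converges to $\frac{\sigma_{d-1}}p\int_\Omega V_\lambda(\nabla u)\,dx$. Letting $\Omega$ increase to $\R^d$ gives the liminf inequality.

For the limsup inequality, by density it suffices to consider $u\in C_c^\infty(\R^d)$. Take a ball $\Omega\supset\operatorname{supp}u$, a recovery sequence $u_\e$ in $\Omega$, and $\chi\in C_c^\infty(\Omega;[0,1])$ equal to $1$ near $\operatorname{supp}u$. Then $\chi u_\e\to u$ in $L^p(\R^d)$. Pairs with a point outside $\Omega$ contribute $O(1-s)$ to $\mathcal E_\e(\chi u_\e)$. For $x,y\in\Omega$,
\[
|\chi(y)u_\e(y)-\chi(x)u_\e(x)|\le|u_\e(y)-u_\e(x)|+|u_\e(x)|\,|\chi(y)-\chi(x)| .
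\]
Since $\operatorname{supp}u$ has positive distance from $\{\chi\ne1\}$,
\[
(1-s)\iint_{\Omega\times\Omega}\frac{|u_\e(x)|^p|\chi(y)-\chi(x)|^p}{|y-x|^{d+sp}}\,dx\,dy\le C\|u_\e-u\|_{L^p(\Omega)}^p+C(1-s)\to0 .
\]
By Minkowski's inequality, $\chi u_\e$ is a recovery sequence for $\mathcal E_\e$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AF} E.~Acerbi and N.~Fusco. Semicontinuity problems in the calculus of variations. \emph{Arch. Rational Mech. Anal.} 86 (1984), 125--145.

\bibitem{AK} M.~A. Akcoglu and U.~Krengel. Ergodic theorems for superadditive processes. \emph{J. Reine Angew. Math.} 323 (1981), 53--67.

\bibitem{AABPT} R.~Alicandro, N.~Ansini, A.~Braides, A.~Piatnitski, and A.~Tribuzio. \emph{A Variational Theory of Convolution-Type Functionals}. Springer, 2023.

\bibitem{BJLPS} S.~Bates, W.~B. Johnson, J.~Lindenstrauss, D.~Preiss, and G.~Schechtman. Affine approximation of Lipschitz functions and nonlinear quotients. \emph{Geom. Funct. Anal.} 9 (1999), 1092--1127.

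\bibitem{BMP} J.~C. Bellido, C.~Mora-Corral, and P.~Pedregal. Hyperelasticity as a $\Gamma$-limit of peridynamics when the horizon goes to zero. \emph{Calc. Var. Partial Differential Equations} 54 (2015), 1643--1670.

\bibitem{BBM} J.~Bourgain, H.~Brezis, and P.~Mironescu. Another look at Sobolev spaces. In \emph{Optimal Control and Partial Differential Equations}, IOS Press, 2001, 439--455.

\bibitem{Br} A.~Braides. Homogenization of some almost periodic coercive functional. \emph{Rend. Accad. Naz. Sci. XL} 103 (1985), 313--322.

\bibitem{BBD} A.~Braides, G.~C. Brusca, and D.~Donati. Another look at elliptic homogenization. \emph{Milan J. Math.} 92 (2024), 1--23.

\bibitem{BMPS} A.~Braides, S.~Mannella, M.~Picerni, and A.~J.~A. Schiavoni Piazza. Homogenization of Gagliardo seminorms: the global picture. arXiv:2611.41499.

\bibitem{BMS} A.~Braides, S.~Mannella, and A.~J.~A. Schiavoni Piazza. Homogenization and averaging in the Bourgain--Brezis--Mironescu limit. arXiv:2609.21933.

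\bibitem{Bru} G.~C. Brusca. Multiscale homogenization of non-local energies of convolution-type. arXiv:2512.18697.

\bibitem{Ch} J.~Cheeger. Quantitative differentiation: a general formulation. \emph{Comm. Pure Appl. Math.} 65 (2012), 1641--1670.

\bibitem{Da} B.~Dacorogna. \emph{Direct Methods in the Calculus of Variations}, 2nd ed. Springer, 2008.

\bibitem{DMM} G.~Dal Maso and L.~Modica. Nonlinear stochastic homogenization and ergodic theory. \emph{J. Reine Angew. Math.} 368 (1986), 28--42.

\bibitem{Do} J.~R. Dorronsoro. A characterization of potential spaces. \emph{Proc. Amer. Math. Soc.} 95 (1985), 21--31.

\bibitem{FBS} J.~Fern\'andez Bonder and A.~Salort. Localization and homogenization of anisotropic fractional energies. arXiv:2611.31416.

\bibitem{FMP} I.~Fonseca, S.~M\"uller, and P.~Pedregal. Analysis of concentration and oscillation effects generated by gradients. \emph{SIAM J. Math. Anal.} 29 (1998), 736--756.

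\bibitem{JKO} V.~V. Jikov, S.~M. Kozlov, and O.~A. Oleinik. \emph{Homogenization of Differential Operators and Integral Functionals}. Springer, 1994.

\bibitem{MS} T.~Mengesha and J.~M. Scott. Linearization and localization of nonconvex functionals motivated by nonlinear peridynamic models. arXiv:2306.15446.

\bibitem{MM} K.~Messaoudi and G.~Michaille. Stochastic homogenization of nonconvex integral functionals. \emph{RAIRO Mod\'el. Math. Anal. Num\'er.} 28 (1994), 329--356.

\bibitem{Mu} S.~M\"uller. Homogenization of nonconvex integral functionals and cellular elastic materials. \emph{Arch. Rational Mech. Anal.} 99 (1987), 189--212.

\bibitem{Po} A.~C. Ponce. A new approach to Sobolev spaces and connections to $\Gamma$-convergence. \emph{Calc. Var. Partial Differential Equations} 19 (2004), 229--255.

\bibitem{Po2} A.~C. Ponce. An estimate in the spirit of Poincar\'e's inequality. \emph{J. Eur. Math. Soc.} 6 (2004), 1--15.
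\end{thebibliography}

\end{document}
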